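\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\def\cA{\mathcal A}\def\cI{\mathcal I}\def\cR{\mathcal R}
\def\bC{\mathbb C}\def\bF{\mathbb F}\def\bR{\mathbb R}

\begin{document}

\title{On the inverse spectral problem for the Timoshenko beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of all four coefficients $\rho, I_\rho, K, EI$ of a non-homogeneous Timoshenko beam from its natural frequencies. The beam is described by a $4\times4$ Dirac type system in which the weight matrix, formed by the two wave speeds, is unknown together with the potential. For general systems of this kind the weight cannot be recovered.

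We prove that \textbf{seven spectra}, corresponding to classical end conditions, determine a beam of given length and mass. The speeds may cross arbitrarily often. If they coincide on an interval, but not on the whole beam, the integral of $\sqrt{\rho/I_\rho}$ over that interval is required to be less than $\pi$. This restriction is sharp: at the value $\pi$ we construct two different beams with the same transfer matrix.

The proof rests on an exact formula for the exponential type of solutions, obtained from the Titchmarsh convolution theorem, and on a comparison of the kernels in their integral representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inverse spectral theory of vibrating systems began with the theorem of G.~Borg~\cite{Borg} that two spectra determine a Sturm--Liouville operator on a finite interval. Equations of higher order were treated by Z.L.~Leibenzon~\cite{Lei} and V.A.~Yurko~\cite{Yur02}. For the Euler--Bernoulli beam V.~Barcilon~\cite{Bar76,Bar82} showed that three spectra determine the stiffness and the density up to scale (see also~\cite{McL} and the monograph~\cite{Gla}). In all these problems there is a single travel time, and a Liouville transformation makes the leading coefficient constant.

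The Timoshenko beam~\cite{Tim} carries waves of two speeds. Its motions with time factor $e^{zt}$ satisfy, on $[0,\ell]$,
\begin{equation}\label{eq:beam}
W'=\Phi+\frac SK,\quad \Phi'=\frac M{EI},\quad S'=z^2\rho W,\quad M'=z^2I_\rho\Phi-S .
\end{equation}
Here $W$ is the deflection, $\Phi$ the angle of rotation, $S$ the shear force and $M$ the bending moment. We put
\begin{equation}\label{eq:beta}
\beta_1=\sqrt{\rho/K},\quad \beta_2=\sqrt{I_\rho/EI},\quad h_1=\sqrt{K\rho},\quad h_2=\sqrt{EI\cdot I_\rho},
\end{equation}
so that the speeds are $1/\beta_1$ and $1/\beta_2$. By a \emph{beam} we mean four positive continuous functions $\rho,I_\rho,K,EI$ on $[0,\ell]$ for which $h_1,h_2$ are Lipschitz.

The direct spectral problem is well understood. A.A.~Lunyov and M.M.~Malamud~\cite{LM15,LM16} reduced the beam, with damping, to a Dirac type operator. They proved the Riesz basis property with parentheses when $\beta_1/\beta_2$ is constant. Their main tool in~\cite{LM16} is a representation of solutions as Fourier transforms of summable kernels. Variable separated speeds are treated in~\cite{LM21}.

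Much less is known in the opposite direction. Uniqueness theorems for first order systems were obtained by Malamud~\cite{Mal99} and Yurko~\cite{Yur05}. Dynamical inverse problems with two speeds were studied in~\cite{BBI,MNS,RS}. In these works the speeds are given and lower order coefficients are sought. For a beam the speeds are among the unknowns, and no change of variable normalizes both. This is a real obstruction, since Dirac type systems with different speeds can have the same monodromy matrix (Remark~\ref{rem:general}). We know of no earlier uniqueness theorem for the four coefficients in~\eqref{eq:beam}, even when $\beta_1>\beta_2$ everywhere.

At each end we use the classical conditions
\[
\begin{aligned}
&\text{(c) clamped: } W=\Phi=0, &\qquad&\text{(p) pinned: } W=M=0,\\
&\text{(s) sliding: } \Phi=S=0, &&\text{(f) free: } S=M=0 .
\end{aligned}
\]
Condition $a$ at $x=0$ and condition $b$ at $x=\ell$ define a self-adjoint problem in $L^2(\rho\,dx)\oplus L^2(I_\rho\,dx)$ with spectral parameter $-z^2$. Let $\Sigma_{ab}$ be its spectrum, counting multiplicity. Let
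\[
Z=\{x\in[0,\ell]:\beta_1(x)=\beta_2(x)\}.
\]

\begin{definition}\label{def:adm}
A beam is called \textbf{admissible} if either $Z=[0,\ell]$, or
\begin{equation}\label{eq:adm}
\int_{\cI}\sqrt{\rho/I_\rho}\,dx<\pi\quad\text{for every interval }\cI\subset Z .
\end{equation}
\end{definition}

For ordinary materials shear waves are the slower ones, so $Z$ is empty. Every beam with constant $\beta_1/\beta_2$ is admissible, and so is every beam for which $Z$ has no interior points. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let two admissible beams have the same length, the same mass $\int_0^\ell\rho\,dx$, and the same seven spectra
\begin{equation}\label{eq:seven}
\Sigma_{\rm cc},\ \Sigma_{\rm cp},\ \Sigma_{\rm cs},\ \Sigma_{\rm cf},\qquad \Sigma_{\rm pp},\ \Sigma_{\rm ps},\ \Sigma_{\rm pf}.
\end{equation}
Then their coefficients $\rho, I_\rho, K, EI$ coincide.
\end{theorem}

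The length and the mass only fix the units. The \emph{transfer matrix} of a beam takes $(W,\Phi,S,M)(0)$ to $(W,\Phi,S,M)(\ell)$. Knowing it for all $z$ is the same as knowing the Dirichlet-to-Neumann map, or dynamic stiffness matrix.

\begin{corollary}\label{cor:transfer}
An admissible beam is determined, among admissible beams, by its transfer matrix.
\end{corollary}

The constant in~\eqref{eq:adm} cannot be improved, however many spectra are given.

\begin{theorem}\label{th:sharp}
There exist two different beams with Lipschitz coefficients which have the same length, mass and transfer matrix. For each of them $Z$ consists of one point and one interval, and the integral~\eqref{eq:adm} over this interval equals $\pi$.
\end{theorem}

As in the method of spectral mappings~\cite{Lei,Yur02}, we compare two beams through the quotient $\Pi$ of their fundamental matrices. With known speeds $\Pi$ has exponential type zero. With unknown speeds its type is only bounded by the mismatch of the travel times, and two new arguments are needed.

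First, this bound requires that solutions grow at the rate $\max(\beta_1,\beta_2)$ through every crossing of the speeds (Theorem~\ref{th:growth}). A related effect of a variable weight on characteristic determinants was found in~\cite{LM22}. Our proof uses the tree attached to a valued field~\cite{Ser}, and the exclusion of backtracking is in the spirit of B.~Hambly and T.~Lyons~\cite{HL}. The required facts about this tree are proved directly in Lemma~\ref{lem:tree}.

Second, a beam admits rigid translations, which forces one entry of $\Pi$ to vanish at $z=0$. We show that this entry is bounded below by a multiple of the mismatch. Hence the mismatch is zero.

Section~\ref{sec:red} contains the reduction to a Dirac type system, and Section~\ref{sec:rep} the integral representations. In Section~\ref{sec:det} we recover the boundary values of certain solutions from the spectra~\eqref{eq:seven}. Their growth is computed in Section~\ref{sec:growth}. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}.

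\textbf{Notation.} We write $e_j$ for the standard basis vectors, $\bigwedge^kT$ for the $k$th exterior power of $T$, and
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Objects related to a second beam carry a tilde. Constants $C$ depend only on the beams and are the same for all their parts.

\section{Reduction to a Dirac type system}\label{sec:red}

We use the reduction of~\cite{LM15,LM21} in the following form. Put
\[
g=\frac12\sqrt{\frac{h_1}{h_2}},\quad d_j=\frac{h_j'}{2h_j},\quad B=\diag(\beta_1,\beta_2),\quad A=\begin{pmatrix}d_1&2g\\0&d_2\end{pmatrix}.
\]
For $z\ne0$ the substitution
$y=\col\bigl(z\sqrt{h_1}\,W,\ z\sqrt{h_2}\,\Phi,\ S/\sqrt{h_1},\ M/\sqrt{h_2}\bigr)$
turns~\eqref{eq:beam} into
\begin{equation}\label{eq:sys}
y'=\cA(B,A)y,\qquad \cA(B,A):=\begin{pmatrix}A&zB\\ zB&-A^\top\end{pmatrix}.
\end{equation}
We consider this system for all $z\in\bC$. In the variables $a^\pm=\col(y_1\pm y_3,\,y_2\pm y_4)$ it becomes the Dirac type system
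\begin{equation}\label{eq:dirac}
(a^\pm)'=(\pm zB+gJ)a^\pm+Qa^\mp,\qquad Q=\begin{pmatrix}d_1&g\\ g&d_2\end{pmatrix}.
\end{equation}

For $\cI=[x,x']$ let $T_\cI(z)$ be the matrix taking $y(x)$ to $y(x')$, and let $T(x,z)=T_{[0,x]}(z)$. Superscripts, as in $T^{++}$ and $T^{+-}$, denote $2\times2$ blocks in the variables $a^\pm$. The next lemma is immediate from~\eqref{eq:sys}.

\begin{lemma}\label{lem:sym}
\textbf{(i)} $T_\cI$ is symplectic. In particular, it has determinant $1$ and preserves the bivector $\omega=e_1\wedge e_3+e_2\wedge e_4$.

\textbf{(ii)} Replacing $z$ by $-z$ conjugates $T_\cI$ by $\diag(I_2,-I_2)$, that is, interchanges $a^+$ and $a^-$.

\textbf{(iii)} $T(x,0)=\diag(V,(V^\top)^{-1})$, where, with $H=\diag(h_1,h_2)$,
\[
V=T^{++}(x,0)+T^{+-}(x,0)=H(x)^{1/2}\begin{pmatrix}1&x\\0&1\end{pmatrix}H(0)^{-1/2}.
\]

\textbf{(iv)} The change $x\to\ell-x$, $y\to\col(y_1,-y_2,-y_3,y_4)$ transforms~\eqref{eq:sys} into the system of the mirrored beam.
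\end{lemma}

Conversely, let $B(t)$ be positive diagonal and let $A(t)$ be real upper triangular with $A_{12}>0$, both continuous on $[0,t_*]$. Then~\eqref{eq:sys} is, after a change of variable, the system of the beam defined by
\begin{equation}\label{eq:back}
h_j=\exp\Bigl(2\int_0^tA_{jj}\Bigr),\qquad \frac{dx}{dt}=A_{12}\sqrt{\frac{h_2}{h_1}},\qquad \beta_j\,dx=B_{jj}\,dt
\end{equation}
and~\eqref{eq:beta}.

With an interval $\cI$ we associate the numbers
\[
\tau_\cI=\frac12\int_\cI(\beta_1+\beta_2),\qquad u_\cI=\frac12\int_\cI|\beta_1-\beta_2|,\qquad m_\cI=\int_\cI g,
\]
and we write $\tau(x)$, $u(x)$ when $\cI=[0,x]$. The integrals of the functions $\pm\beta_1,\pm\beta_2$, arranged pointwise in decreasing order, are
\[
r_1=\tau+u,\qquad r_2=\tau-u,\qquad r_3=-r_2,\qquad r_4=-r_1 .
\]
On $Z$ one has $2g=\sqrt{\rho/I_\rho}$. So~\eqref{eq:adm} says that $m_\cI<\pi/2$ for $\cI\subset Z$.

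\section{Integral representation of solutions}\label{sec:rep}

\subsection{The valuation}
Let $\cR$ be the ring of functions $f(z)=\int e^{zt}\,d\mu(t)$, where $\mu$ is a compactly supported complex measure on $\bR$. We call $\mu$ the \emph{kernel} of $f$. Let $\nu(f)$ be the largest point of its support, with $\nu(0)=-\infty$.

By the Titchmarsh convolution theorem~\cite[Theorem 4.3.3]{Hor}, the convex hull of the support of a convolution of compactly supported distributions is the sum of the convex hulls of the supports. Hence $\nu$ extends to the field of fractions $\bF$ of $\cR$, and
\[
\nu(f_1f_2)=\nu(f_1)+\nu(f_2),\qquad \nu(f_1+f_2)\le\max\{\nu(f_1),\nu(f_2)\}.
\]
For vectors, polyvectors and matrices over $\bF$, $\nu$ is the maximum over the entries. It does not change under constant invertible changes of coordinates, and it is subadditive for matrix and exterior products.

Consider a system $Y'=(z\diag(b_j)+q)Y$ on $[x_0,x_*]$, with bounded coefficients and real $b_j$. By iteration, each entry of its fundamental matrix is a sum, over $k\ge0$ and over chains of indices $j_0,\dots,j_k$, of the terms
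\begin{equation}\label{eq:series}
\int\limits_{x_0<x_1<\dots<x_k<x_*}\prod_{i=1}^kq_{j_ij_{i-1}}(x_i)\;e^{z\vartheta}\,dx_1\cdots dx_k,\qquad
\vartheta=\sum_{i=0}^k\int_{x_i}^{x_{i+1}}b_{j_i},
\end{equation}
where $x_{k+1}=x_*$. The kernels of these terms are summable in total variation, and
\begin{equation}\label{eq:dtheta}
\partial\vartheta/\partial x_i=b_{j_{i-1}}(x_i)-b_{j_i}(x_i).
\end{equation}
In particular, the entries of $T_\cI$ belong to $\cR$ and have real kernels.

\begin{lemma}\label{lem:ext}
\textbf{(i)} $\nu\bigl(\bigwedge^kT_\cI^{\pm1}\bigr)\le r_1+\dots+r_k$, where the $r_j$ are computed for $\cI$.

\textbf{(ii)} If $|\cI|>0$, then $e^{-2z\tau_\cI}\bigwedge^2T_\cI(z)$ tends, as $z\to+\infty$, to the projection onto the coordinate $a_1^+\wedge a_2^+$.
\end{lemma}

\begin{proof}
The $k$th exterior power solves a system of the same form, whose weights are the sums of $k$ of the functions $\pm\beta_1,\pm\beta_2$. Now~\eqref{eq:series} gives (i).

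For $k=2$ the weight $\beta_1+\beta_2$ is strictly larger than the others. The corresponding diagonal entry of the potential is $\operatorname{tr}(gJ)=0$. So, apart from the term of order zero at this index, every term either vanishes or has $\vartheta<2\tau_\cI$ almost everywhere. Dominated convergence gives (ii).
\end{proof}

\subsection{The transport equation}
Let $\Lambda_\cI(z)$ be the matrix that transports solutions of
\begin{equation}\label{eq:levi}
a'=\Bigl(\frac z2(\beta_1-\beta_2)\sigma+gJ\Bigr)a
\end{equation}
across $\cI$. Its kernel is supported in $[-u_\cI,u_\cI]$. Moreover,
\begin{equation}\label{eq:levisym}
\Lambda_\cI(-z)=J\Lambda_\cI(z)J^{-1},\qquad \Lambda_\cI(i\lambda)\in SU(2)\quad(\lambda\in\bR),\qquad \Lambda_\cI(0)=e^{m_\cI J},
\end{equation}
and $\Lambda_\cI\equiv e^{m_\cI J}$ if $\cI\subset Z$.

For $G\in SU(2)$ put $\theta(G)=\arcsin|G_{21}|$. This is the angle between the complex lines through $e_1$ and $Ge_1$. Therefore $\theta(G^{-1})=\theta(G)$ and $\theta(GG')\le\theta(G)+\theta(G')$. Since $\theta$ vanishes on diagonal matrices, the product formula for~\eqref{eq:levi} gives
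\begin{equation}\label{eq:angle}
\theta(\Lambda_\cI(i\lambda))\le m_\cI .
\end{equation}

Let $\Lambda^Z_\cI$ be defined in the same way, with $g$ replaced by zero outside $Z$. The difference $\Lambda_\cI-\Lambda_\cI^Z$ collects the parts of the terms~\eqref{eq:series} in which some $x_i\notin Z$. There the derivative~\eqref{eq:dtheta} does not vanish. Hence the kernel of the difference is absolutely continuous, and
\begin{equation}\label{eq:RL}
\Lambda_\cI(i\lambda)-\Lambda^Z_\cI(i\lambda)\to0\quad\text{as}\quad\lambda\to\infty .
\end{equation}
If $\cI\cap Z=\emptyset$, then $\Lambda_\cI^Z=e^{\pm zu_\cI\sigma}$.

\begin{lemma}\label{lem:core}
Let $u_\cI>0$ and $m_\cI\le\pi/2$. Suppose that the kernel of $(\Lambda_\cI)_{21}$ is the sum of one point mass and a density bounded by $\kappa$. Then
\begin{equation}\label{eq:core}
\cos m_\cI\cdot\min_\cI g\le\kappa\max_\cI|\beta_1-\beta_2| .
\end{equation}
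\end{lemma}

\begin{proof}
Let $\alpha$ be the point mass, and put $m=m_\cI$, $m_Z=\int_{\cI\cap Z}g$. Taking $z=0$ we get $\sin m\le|\alpha|+2u_\cI\kappa$. By~\eqref{eq:RL} and the bound~\eqref{eq:angle} for $\Lambda^Z_\cI$,
\[
|\alpha|=\lim_{\lambda\to\infty}|(\Lambda_\cI(i\lambda))_{21}|\le\sin m_Z .
\]
Consequently,
\[
\cos m\cdot\min_\cI g\cdot|\cI\setminus Z|\le\sin m-\sin m_Z\le2u_\cI\kappa\le\kappa\max_\cI|\beta_1-\beta_2|\cdot|\cI\setminus Z| .
\]
It remains to note that $|\cI\setminus Z|>0$.
\end{proof}

\subsection{The quotient of two fundamental matrices}
Given two beams and points $x,\wt x$ on them, put
\begin{equation}\label{eq:Pi}
\Pi(z)=\wt T(\wt x,z)T(x,z)^{-1},\qquad \Gamma=\wt\Lambda_{[0,\wt x]}\Lambda_{[0,x]}^{-1},\qquad \delta=\wt\tau(\wt x)-\tau(x).
\end{equation}

\begin{proposition}\label{prop:rep}
The kernel of $\Pi^{+-}$ is absolutely continuous. With $t_0=\int_0^x\beta_1+\int_0^{\wt x}\wt\beta_2$ one has
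\begin{align}
\Pi^{++}(z)&=e^{z\delta}\Gamma(z)+R(z),\label{eq:pp}\\
\Pi^{+-}_{21}(z)&=\int_0^{\wt x}\wt g(t)e^{z(t_0-2\wt\tau(t))}dt-\int_0^xg(t)e^{z(t_0-2\tau(t))}dt+R_1(z),\label{eq:pm}
\end{align}
where the kernels of $R$ and $R_1$ have densities bounded by $C(x+\wt x)$.
\end{proposition}

\begin{proof}
Run the system~\eqref{eq:dirac} of the first beam backwards from $x$ to $0$, which changes the signs of its coefficients. Then run the system of the second beam forwards. The fundamental matrix over this interval, of length $l=x+\wt x$, is $\Pi$.

Call $x_i$ in~\eqref{eq:series} a \emph{reflection} if one of $j_{i-1},j_i$ belongs to $a^+$ and the other to $a^-$. The terms without reflections sum to $\diag(e^{z\delta}\Gamma(z),e^{-z\delta}\Gamma(-z))$. The terms with $k=1$ and a reflection lie in the off-diagonal blocks. In the entry~\eqref{eq:pm} they give the two integrals.

Let $\beta_*$ be the minimum of all $\beta_j,\wt\beta_j$. At a reflection the derivative~\eqref{eq:dtheta} has modulus at least $2\beta_*$ and changes sign at most once. So, with the other variables fixed, $\vartheta$ carries $dx_i$ to a measure with density at most $1/\beta_*$. Integrating in the other variables, we see that the terms of order $k$ containing a reflection have a kernel with density at most $C^kl^{k-1}/(k-1)!$. Summation over $k\ge2$ completes the proof.
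\end{proof}

With $x=0$ the proposition applies to the matrix $T_\cI$ of any part of a beam. If $\cI\cap Z=\emptyset$, then~\eqref{eq:pp} shows that the kernel of $T_\cI^{++}$ has a point mass at $\tau_\cI+u_\cI$. Hence
\begin{equation}\label{eq:nocross}
\nu(T_\cI)=\tau_\cI+u_\cI\qquad\text{if}\quad\cI\cap Z=\emptyset .
\end{equation}

\section{Characteristic determinants}\label{sec:det}

Let $\varphi_1,\varphi_2,\varphi_3$ be the solutions of~\eqref{eq:sys} with initial values $e_3,e_4,e_2$, respectively. Thus $\varphi_1,\varphi_2$ are clamped at $x=0$, and $\varphi_1,\varphi_3$ are pinned there. By Lemma~\ref{lem:sym}(i),
\begin{equation}\label{eq:triv}
\varphi_1\wedge\varphi_2\wedge\varphi_3=-\varphi_1\wedge\omega .
\end{equation}

To the conditions $b={\rm c,p,s,f}$ we assign the pairs of rows $(1,2)$, $(1,4)$, $(2,3)$, $(3,4)$, respectively. Let $\Delta_{{\rm c}b}$ and $\Delta_{{\rm p}b}$ be the corresponding minors of $(\varphi_1,\varphi_2)$ and $(\varphi_1,\varphi_3)$ at $x=\ell$.

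A number $z\ne0$ is a zero of $\Delta_{ab}$ if and only if $-z^2\in\Sigma_{ab}$. As usual for self-adjoint problems, the two multiplicities agree. Indeed, by Green's formula the derivative of the characteristic matrix, compressed to its kernel and cokernel, is a non-zero multiple of the Gram matrix of the eigenfunctions.

\begin{proposition}\label{prop:data}
The spectra~\eqref{eq:seven} determine $\varphi_1(\ell,\cdot)$ and $(\varphi_1\wedge\varphi_2)(\ell,\cdot)$.
\end{proposition}

\begin{proof}
Each $\Delta_{ab}$ is of exponential type and, by Lemma~\ref{lem:sym}(ii), even or odd. By Hadamard's theorem, $\Sigma_{ab}$ determines it up to a factor $cz^k$. Lemma~\ref{lem:ext}(ii) gives
\begin{equation}\label{eq:asymp}
\Delta_{ab}(z)=\bigl(\pm\tfrac14+o(1)\bigr)e^{2z\tau(\ell)},\qquad z\to+\infty,
\end{equation}
where the sign depends only on $a,b$. This fixes the factor, so the seven determinants are known.

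Next we use quadratic relations between minors, as was done for the Euler--Bernoulli beam in~\cite{Bar82}. Let $D_{ij}$ be the coordinates of $\varphi_1\wedge\varphi_2$ at $\ell$. Four of them are the $\Delta_{{\rm c}b}$. The plane of $\varphi_1,\varphi_2$ is Lagrangian, so $D_{13}=-D_{24}$, and the Pl\"ucker relation gives
\[
D_{24}^2=-\Delta_{\rm cc}\Delta_{\rm cf}-\Delta_{\rm cp}\Delta_{\rm cs}.
\]
Solving~\eqref{eq:beam} at $z=0$ we find
\[
D_{24}'(0)=\sqrt{h_1(0)h_2(0)}\int_0^\ell\frac{\ell-x}{EI}\,dx>0 .
\]
This fixes the sign of the entire function $D_{24}$. Thus $\varphi_1\wedge\varphi_2$ is known at $\ell$.

Let $f_3,f_4$ be the last two components of $\varphi_1(\ell,\cdot)$. Apply Sylvester's determinant identity to the rows $(3,2,4)$ and $(4,1,3)$ of $(\varphi_1,\varphi_2,\varphi_3)$, and use~\eqref{eq:triv}. This yields
\[
f_3^2=\Delta_{\rm cs}\Delta_{\rm pf}-\Delta_{\rm cf}\Delta_{\rm ps},\qquad
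f_4^2=\Delta_{\rm cf}\Delta_{\rm pp}-\Delta_{\rm cp}\Delta_{\rm pf}.
\]
By Lemma~\ref{lem:sym}(iii), $f_3(0)>0>f_4(0)$. So $f_3,f_4$ are known. Since $\Delta_{\rm cf}\not\equiv0$, a vector in the plane of $\varphi_1,\varphi_2$ is determined by its last two components.
\end{proof}

\section{Growth of solutions}\label{sec:growth}

For two uncoupled strings the exponential type of the fundamental matrix is the larger of the two travel times. For a beam it is the integral of the pointwise maximum.

\begin{theorem}\label{th:growth}
For an admissible beam and all $x\in[0,\ell]$,
\begin{equation}\label{eq:growth}
\nu\bigl((\varphi_1\wedge\dots\wedge\varphi_k)(x)\bigr)=r_1(x)+\dots+r_k(x),\qquad k=1,2,3 .
\end{equation}
In particular, $\nu(\varphi_1(x))=\int_0^x\max(\beta_1,\beta_2)$.
\end{theorem}

For $k=2$ this follows from Lemma~\ref{lem:ext}(i) and from~\eqref{eq:asymp} for the part $[0,x]$. By~\eqref{eq:triv} the case $k=3$ is equivalent to $k=1$. So we put
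\[
\psi(x)=\nu(\varphi_1(x))-\tau(x)
\]
and have to show that $\psi=u$. By Lemma~\ref{lem:ext}(i), $\psi$ is Lipschitz, and
\begin{equation}\label{eq:psi}
\psi(x')-\psi(x)\le u_{[x,x']}\quad(x<x'),\qquad -u\le\psi\le u .
\end{equation}
The lower bound holds because $\nu(\varphi_1)+\nu(\varphi_2)\ge2\tau$ and $\nu(\varphi_2)\le\tau+u$.

\begin{lemma}\label{lem:tree}
For every $\cI=[x,x']$,
\[
\nu(T_\cI)\le\tau_\cI+E,\qquad\text{where}\quad E=\psi(x)+\psi(x')-2\min_\cI\psi .
\]
\end{lemma}

\begin{proof}
For each $t$ choose a coordinate $i$ in which $\varphi_1(t)$ attains its valuation. Put
\[
c_t=\varphi_2^i(t)/\varphi_1^i(t)\in\bF,\qquad \chi_t=\varphi_2-c_t\varphi_1 .
\]
The coordinates of $\chi_t(t)$ are, up to sign, minors of $(\varphi_1,\varphi_2)$ divided by $\varphi_1^i(t)$. Therefore
\begin{equation}\label{eq:chi}
\nu(\chi_t(t))\le\tau(t)-\psi(t).
\end{equation}
Evaluate the identity $(c_t-c_{t'})\varphi_1=\chi_{t'}-\chi_t$ at the point $t$. By~\eqref{eq:chi} and Lemma~\ref{lem:ext}(i),
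\[
\nu(c_t-c_{t'})\le-2\psi(t)+C|t-t'| .
\]
The valuation of a sum does not exceed the largest valuation of its terms. Taking finer and finer partitions of $\cI$, we obtain
\begin{equation}\label{eq:cc}
\nu(c_x-c_{x'})\le-2\min_\cI\psi .
\end{equation}

Write $T=T_\cI$, and put
\[
p=e^{-z(\tau(x)+\psi(x))}\varphi_1(x),\qquad q=e^{-z(\tau(x)-\psi(x))}\chi_x(x).
\]
Then $\nu(p),\nu(q)\le0$. From $\chi_x=\chi_{x'}+(c_{x'}-c_x)\varphi_1$, \eqref{eq:chi} and~\eqref{eq:cc} we get
\[
\nu(Tp)\le\tau_\cI+E,\qquad \nu(Tq)\le\tau_\cI+E,\qquad \nu(Tp\wedge Tq)=2\tau_\cI .
\]

Choose an entry $T_{ab}$ with valuation $d=\nu(T)$, and put $T'_{ij}=T_{ij}-T_{ib}T_{aj}/T_{ab}$. The entries of $T'$ are minors of $T$ divided by $T_{ab}$, so $\nu(T')\le2\tau_\cI-d$. Since $T-T'$ has rank one,
\[
Tp\wedge Tq=Tp\wedge T'q+T'p\wedge Tq-T'p\wedge T'q .
\]
Hence $2\tau_\cI\le\max\{3\tau_\cI+E-d,\ 4\tau_\cI-2d\}$. In both cases $d\le\tau_\cI+E$.
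\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
If $Z=[0,\ell]$, then $\psi=u=0$ by~\eqref{eq:psi}. So we may assume~\eqref{eq:adm}.

\textbf{(i)} We show that there are no points $x<x_0<x'$ with $\psi(x_0)>\max\{\psi(x),\psi(x')\}$. Suppose there are, and take for $x_0$ a maximum point of $\psi$ on $[x,x']$. For small $\eps>0$ let $\cI_\eps$ be the closure of the component of $\{\psi>\psi(x_0)-\eps\}$ containing $x_0$. On $\cI_\eps$ the function $\psi$ attains its minimum at both ends. By Lemma~\ref{lem:tree} and~\eqref{eq:psi},
\begin{equation}\label{eq:loop}
\nu(T_{\cI_\eps})\le\tau_{\cI_\eps},\qquad u_{\cI_\eps}\ge\eps .
\end{equation}

As $\eps\downarrow0$, the intervals $\cI_\eps$ shrink to a point or an interval $\cI_0$ on which $\psi$ is constant. We claim that $\cI_0\subset Z$. For a point this follows from~\eqref{eq:nocross} and~\eqref{eq:loop}. For an interval it follows from~\eqref{eq:nocross} and Lemma~\ref{lem:tree}, applied to its subintervals.

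By~\eqref{eq:loop} and~\eqref{eq:pp}, the kernel of $\Lambda_{\cI_\eps}$ has a density bounded by $C$ on $(0,\infty)$. By~\eqref{eq:levisym} the same holds on $(-\infty,0)$. Also $m_{\cI_\eps}\to m_{\cI_0}<\pi/2$. So Lemma~\ref{lem:core} applies with $\kappa=C$. The right side of~\eqref{eq:core} tends to zero as $\eps\downarrow0$, and the left side does not. This is a contradiction.

\textbf{(ii)} By step (i), there is a point $x_*$ such that $\psi$ is non-increasing on $[0,x_*]$ and non-decreasing on $[x_*,\ell]$. Let $\cI$ lie in one of these two intervals, with $\cI\cap Z=\emptyset$. By Lemma~\ref{lem:tree} and~\eqref{eq:nocross}, the increment of $\psi$ over $\cI$ has modulus at least $u_\cI$. Summing over disjoint intervals of this kind and using~\eqref{eq:psi}, we get
\[
\psi=-u\ \text{ on }[0,x_*],\qquad \psi=u-2u(x_*)\ \text{ on }[x_*,\ell].
\]

\textbf{(iii)} It remains to exclude $u(x_*)>0$. In that case let $[0,a]$ be the set where $u=0$, and let $\cI=[0,x]$ with $a<x\le x_*$. The component $a_2^+$ of $\varphi_1(x)$ equals $T^{++}_{21}-T^{+-}_{21}$. Its kernel vanishes to the right of $\tau_\cI-u_\cI$. By Proposition~\ref{prop:rep}, the kernel of $(\Lambda_\cI)_{21}$ is then a point mass at $-u_\cI$ plus a density bounded by
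\[
\kappa=\max_\cI\frac{g}{\beta_1+\beta_2}+Cx .
\]
Apply Lemma~\ref{lem:core} and let $x\downarrow a$. If $0\in Z$, then $[0,a]\subset Z$, and we reach a contradiction as in step (i). If $0\notin Z$, then $a=0$ and~\eqref{eq:core} gives $\beta_1(0)+\beta_2(0)\le|\beta_1(0)-\beta_2(0)|$. This is impossible.
\end{proof}

\section{The uniqueness theorem}\label{sec:proof}

\subsection{Some auxiliary results}

\begin{definition}
The flag in $\bF^4$ generated by a basis $Y_1,\dots,Y_4$ is called a \textbf{Weyl flag} of a beam if, for all $x$ and $k=1,2,3$,
\[
\nu\bigl(T(x)Y_1\wedge\dots\wedge T(x)Y_k\bigr)=\nu(Y_1\wedge\dots\wedge Y_k)-r_1(x)-\dots-r_k(x).
\]
\end{definition}

This condition depends only on the flag. The matrix $T(x_0)$ maps a Weyl flag of a beam to a Weyl flag of its part $[x_0,\ell]$.

In this subsection we consider two beams with a common Weyl flag and use the notation~\eqref{eq:Pi}.

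\begin{lemma}\label{lem:supp}
If $u(x)=\wt u(\wt x)$, then the kernel of $\Pi$ is supported in $[-|\delta|,|\delta|]$.
\end{lemma}

\begin{proof}
Use Gaussian elimination on the columns $Y_1,\dots,Y_4$, taking as pivots the entries of largest valuation. This gives a basis $Y=(Y_1,\dots,Y_4)$ of the same flag with $\nu(Y)=\nu(\det Y)=0$. Put $Y_k(x)=T(x)Y_k$. By the definition of a Weyl flag and Lemma~\ref{lem:ext}(i), at the point $x$ we have
\[
\nu(Y_1\wedge\dots\wedge Y_k)\le-(r_1+\dots+r_k),\qquad \nu(Y_k\wedge\dots\wedge Y_4)\le-(r_k+\dots+r_4).
\]
Let $\iota_j$ denote contraction with the $j$th coordinate. Then
\[
(Y_1\wedge\dots\wedge Y_k)\wedge\iota_j(Y_k\wedge\dots\wedge Y_4)=Y_k^j\cdot Y_1\wedge\dots\wedge Y_4 .
\]
Since $\det T=1$ and $r_1+\dots+r_4=0$, it follows that $\nu(Y_k(x))\le-r_k(x)$.

Thus the matrix $G=T(x)Y\diag(e^{zr_k(x)})$ satisfies $\nu(G)\le0$ and $\nu(\det G)=0$. By Cramer's rule, $\nu(G^{-1})\le0$. The same $Y$ serves for the second beam. As $r_k(x)-\wt r_k(\wt x)=\pm\delta$, we obtain
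\[
\Pi=\wt G\diag(e^{\pm z\delta})G^{-1},\qquad \nu(\Pi)\le|\delta| .
\]
Lemma~\ref{lem:sym}(ii) gives the bound for the other end of the support.
\end{proof}

\begin{lemma}\label{lem:match}
Let $u(x)=\wt u(\wt x)$. Then:

\textbf{(i)} The limit $\Gamma_0=\lim_{\lambda\to\infty}\Gamma(i\lambda)$ exists and belongs to $SO(2)$.

\textbf{(ii)} If $\delta=0$, then $\Pi\equiv I_4$.

\textbf{(iii)} There is $l_0>0$, depending only on the beams, such that $x+\wt x<l_0$ and $\theta(\Gamma_0)=0$ imply $\delta=0$.

\textbf{(iv)} If $x\notin Z\cup\{\ell\}$ and $\wt x\notin\wt Z\cup\{\wt\ell\}$, then $\theta(\Gamma_0)\in\{0,\pi/2\}$.
\end{lemma}

\begin{proof}
Interchanging the beams replaces $\Pi$ and $\Gamma$ by their inverses. So in (i)--(iii) we may assume $\delta\ge0$. Put $l=x+\wt x$.

\textbf{(i)} By Lemma~\ref{lem:supp} and~\eqref{eq:pp}, the kernel of $\Gamma$ has a density bounded by $Cl$ on $(0,\infty)$. Since $\Gamma(-z)=J\Gamma(z)J^{-1}$, the same holds on $(-\infty,0)$. So $\Gamma(i\lambda)$ tends to the point mass $\Gamma_0$ of this kernel at the origin. This matrix is real and lies in $SU(2)$.

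\textbf{(ii)} By Lemma~\ref{lem:sym}(iii), the matrix
\begin{equation}\label{eq:static}
V=\Pi^{++}(0)+\Pi^{+-}(0)
\end{equation}
is upper triangular with positive diagonal. If $\delta=0$, the kernel of $\Pi$ is supported at the origin. Hence $\Pi^{+-}\equiv0$ and $\Pi^{++}\equiv\Gamma_0=V$. A rotation of this form is $I_2$. Lemma~\ref{lem:sym}(ii) gives the other two blocks.

\textbf{(iii)} Suppose that $\delta>0$. The kernel of $\Pi^{++}$ consists of the mass $\Gamma_0$ at the point $\delta$ and a density on $[-\delta,\delta]$ bounded by $Cl$. Since $(\Gamma_0)_{21}=0$,
\begin{equation}\label{eq:small}
|\Pi^{++}_{21}(0)|\le2\delta Cl .
\end{equation}

Let $c_0=\min\wt g/(\wt\beta_1+\wt\beta_2)>0$, and consider the interval
\[
\bigl(t_0-2\wt\tau(\wt x),\ t_0-2\tau(x)\bigr),
\]
which has length $2\delta$. On it the first integral in~\eqref{eq:pm} has a kernel with density at least $c_0$, and the kernel of the second integral vanishes. So on this interval the kernel of $\Pi^{+-}_{21}$ has density at least $c_0-Cl$, which is positive for small $l$.

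By Lemma~\ref{lem:supp} this interval lies in $[-\delta,\delta]$. Having the same length, it carries the whole kernel. Therefore
\[
\Pi^{+-}_{21}(0)\ge2\delta(c_0-Cl).
\]
For small $l$ this and~\eqref{eq:small} contradict $V_{21}=0$ in~\eqref{eq:static}.

\textbf{(iv)} Move $x$ and $\wt x$ to the right, without meeting $Z$ and $\wt Z$, so that $u$ and $\wt u$ both increase by a small $\eta>0$. By~\eqref{eq:RL}, the new matrix $\Gamma(i\lambda)$ has the form
\[
e^{\pm i\lambda\eta\sigma}\,\Gamma_0\,e^{\pm i\lambda\eta\sigma}+o(1),\qquad\lambda\to\infty,
\]
for some choice of the two signs. By (i) it has a limit. Hence $\Gamma_0$ is diagonal or antidiagonal.
\end{proof}

\begin{proposition}\label{prop:local}
Let two admissible beams have a common Weyl flag, and let $u(\ell)=\wt u(\wt\ell)$. Then $T(x,\cdot)=\wt T(\wt x,\cdot)$ whenever $\tau(x)=\wt\tau(\wt x)$ is small enough.
\end{proposition}

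\begin{proof}
By Lemma~\ref{lem:match}(ii), it suffices to show that $u\circ\tau^{-1}=\wt u\circ\wt\tau^{-1}$ near zero. Let $[0,a]$ and $[0,\wt a]$ be the zero sets of $u$ and $\wt u$. If $a,\wt a>0$, there is nothing to prove. So let $\wt a=0$. Then $u(\ell)>0$, and $m_{[0,a]}<\pi/2$ by admissibility.

The sets $u(Z)$ and $\wt u(\wt Z)$ have measure zero. Take $\eta\in(0,u(\ell))$ outside them. There are unique points $x\notin Z$ and $\wt x\notin\wt Z$ with $u(x)=\wt u(\wt x)=\eta$. As $\eta\downarrow0$, we have $x\downarrow a$ and $\wt x\downarrow0$. Since $\Lambda_{[0,a]}$ is the rotation through the angle $m_{[0,a]}$, estimate~\eqref{eq:angle} gives
\[
|\theta(\Gamma_0)-m_{[0,a]}|\le m_{[a,x]}+\wt m_{[0,\wt x]}\to0 .
\]
In view of Lemma~\ref{lem:match}(iv), this forces $a=0$ and $\theta(\Gamma_0)=0$ for small $\eta$. By Lemma~\ref{lem:match}(iii), $\tau(x)=\wt\tau(\wt x)$ for small $\eta$.

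So the continuous non-decreasing functions $u\circ\tau^{-1}$ and $\wt u\circ\wt\tau^{-1}$ take almost every small value at the same point. Hence they coincide near zero.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:data} and~\eqref{eq:triv}, the polyvectors $\varphi_1\wedge\dots\wedge\varphi_k$, $k=1,2,3$, of the two beams have the same values at the right ends. By Theorem~\ref{th:growth},
\[
\tau(\ell)=\wt\tau(\wt\ell),\qquad u(\ell)=\wt u(\wt\ell).
\]
Pass to the mirrored beams by Lemma~\ref{lem:sym}(iv), keeping the notation. Read from right to left, \eqref{eq:growth} says that these polyvectors define a common Weyl flag.

Let $t_*$ be the largest number in $[0,\tau(\ell)]$ such that
\begin{equation}\label{eq:equal}
T(x,\cdot)=\wt T(\wt x,\cdot)\qquad\text{whenever}\quad\tau(x)=\wt\tau(\wt x)\le t_* .
\end{equation}
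Differentiating~\eqref{eq:equal}, we see that on these initial parts
\begin{equation}\label{eq:forms}
B\,dx=\wt B\,d\wt x,\qquad A\,dx=\wt A\,d\wt x .
\end{equation}
Suppose $t_*<\tau(\ell)$. The remaining parts of the beams are admissible, have a common Weyl flag, and have equal total values of $u$. Proposition~\ref{prop:local} then extends~\eqref{eq:equal} beyond $t_*$, a contradiction. Thus~\eqref{eq:forms} holds along the whole beams.

The diagonal of $A$ gives $\wt h_j(\wt x)=c_jh_j(x)$ with constants $c_j>0$. The remaining entry gives $d\wt x=\sqrt{c_2/c_1}\,dx$. Since the lengths are equal, $c_1=c_2$ and $\wt x=x$, so that $\wt\beta_j=\beta_j$. Since the masses $\int h_1\beta_1$ are equal, $c_1=1$. By~\eqref{eq:beta}, the four coefficients coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
The transfer matrix determines all the spectra. At $z=0$ the solution with $(W,\Phi,S,M)(0)=(0,1,0,0)$ has $W(\ell)=\ell$. The solution with initial value $(1,0,0,0)$ has $S(\ell)=z^2\int_0^\ell\rho+O(z^4)$. So the length and the mass are determined too, and Theorem~\ref{th:main} applies.
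\end{proof}

\section{Different beams with the same transfer matrix}\label{sec:sharp}

The construction uses the zero curvature representation of a system of $N$-wave type~\cite[Chapter III]{ZMNP}.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
\textbf{(i)} Let $\eps>0$ be small and let $w(\xi)=\xi(\eps-\xi)$. In the trapezoid $0\le\xi\le\eps$, $|t|\le3-\xi$ consider the pair of systems
\begin{equation}\label{eq:pair}
\partial_ty=\cA(I_2,P)y,\qquad \partial_\xi y=\cA(w\sigma,N)y,
\end{equation}
where
\[
P=\begin{pmatrix}p&r\\ r&q\end{pmatrix},\qquad N=\begin{pmatrix}wp&f\\-f&-wq\end{pmatrix}.
\]
In the compatibility condition the terms with $z^2$ cancel. So do the terms with $z$, because $N+N^\top=w(P\sigma+\sigma P)$. What remains is $P_\xi-N_t+[P,N]=0$, that is,
\begin{equation}\label{eq:nwave}
\begin{aligned}
p_\xi-wp_t&=2rf,&\qquad q_\xi+wq_t&=-2rf,\\
r_\xi&=(q-p)f,& f_t&=-wr(p+q).
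\end{aligned}
\end{equation}
We prescribe
\[
q(0,t)=-p(0,t)=\sin2t,\qquad r(0,t)=\cos2t,\qquad f(\xi,0)=1 .
\]

Substitute $f=1-w\int_0^tr(p+q)$ into the first three equations and integrate them along the characteristics $dt/d\xi=-w,\,w,\,0$. This gives integral equations for $(p,q,r)$ in which every nonlinear term is integrated in $\xi$ over a length at most $\eps$. For small $\eps$ they define a contraction on a fixed ball in the norm $\sup_\xi\|\cdot\|_{C^2_t}$. So~\eqref{eq:nwave} has a real $C^1$ solution, which differs from the prescribed data by $O(\eps)$.

For this solution, transport of solutions of~\eqref{eq:pair} along a path depends only on the ends of the path.

\textbf{(ii)} Let $\mathbf e(\xi,t)\in\bR^2$ solve $\mathbf e_t=P\mathbf e$, $\mathbf e_\xi=N\mathbf e$, $\mathbf e(0,0)=\col(1,0)$. Its polar angle $\phi$ satisfies
\[
\phi_t=r\cos2\phi+\frac{q-p}2\sin2\phi,\qquad \phi_\xi=-f-\frac w2(p+q)\sin2\phi .
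\]
Hence $\phi(0,t)=t$, $\phi_\xi=-1+O(\eps)$ and $\phi_t=1+O(\eps)$. So the level curves $\phi=0$ and $\phi=\pi/2$ cross the trapezoid with slope $d\xi/dt=1+O(\eps)$. Let $(\eps,t_*)$ be the end of the second one.

We join $(0,0)$ to $(\eps,t_*)$ by two paths $\xi=\xi(t)$. The first follows the curve $\phi=0$ and then the side $\xi=\eps$. The second follows the side $\xi=0$ and then the curve $\phi=\pi/2$.

Along either path substitute $y=\diag(R,R)\widehat y$, where $R$ is the rotation through the angle $\phi$. We obtain $d\widehat y/dt=\cA(B,A)\widehat y$ with
\[
B=I_2+w\xi'R^\top\sigma R,\qquad A=R^\top(P+\xi'N)R-R^\top R' .
\]
Wherever $w\xi'\ne0$, the angle $\phi$ equals $0$ on the first path and $\pi/2$ on the second. Therefore $B=I_2\pm w\xi'\sigma$ is diagonal and positive. For the same reason the symmetric part of $A$,
\[
R^\top\bigl(P+w\xi'\diag(p,-q)\bigr)R,
\]
has off-diagonal entry $(R^\top PR)_{21}=\phi_t$.

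The vector $R^\top\mathbf e$ is parallel to $\col(1,0)$ and solves $v'=Av$. Hence $A_{21}=0$ and $A_{12}=2\phi_t>0$. Since $w=0$ at the corners of the paths, $A$ and $B$ are Lipschitz. So~\eqref{eq:back} defines two beams with Lipschitz coefficients.

\textbf{(iii)} By step (i), $T(\ell,z)=\wt T(\wt\ell,z)$ for all $z$. Both beams have $H(0)=I_2$, so Lemma~\ref{lem:sym}(iii) gives $\ell=\wt\ell$ and $H(\ell)=\wt H(\wt\ell)$. Thus the transfer matrices in the variables $(W,\Phi,S,M)$ coincide. As in the proof of Corollary~\ref{cor:transfer}, so do the masses.

For each beam, $Z$ consists of one end point and of the interval $\cI$ that corresponds to a side of the trapezoid. On this interval
\[
\int_\cI\sqrt{\rho/I_\rho}\,dx=\int A_{12}\,dt=2\int\phi_t\,dt=\pi .
\]
The interval adjoins the right end of the first beam and the left end of the second. So the beams are different. They are not mirror images either, since $\beta_1\ge\beta_2$ for the first and $\beta_1\le\beta_2$ for the second.
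\end{proof}

\begin{remark}\label{rem:general}
\textbf{(i)} Every smooth path $\xi(t)$ from $(0,0)$ to $(\eps,t_*)$ with $|w\xi'|<1$ turns~\eqref{eq:pair} into a Dirac type system with $B=I_2+w\xi'\sigma$. All these systems have the same monodromy matrix, while the ratio of their speeds depends on the path. So Corollary~\ref{cor:transfer} has no analogue for general Dirac type systems. The beam is singled out by the triangular form of $A$, which enters the proof through~\eqref{eq:static}.

\textbf{(ii)} We do not claim that seven is the least possible number of spectra. Beams with distributed damping, and the description of all sequences that occur as spectra, are not treated here.
\end{remark}

\end{document}
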